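\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title{Arbitrarily many attractors at grazing-sliding bifurcations of three-dimensional Filippov systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grazing-sliding bifurcations of three-dimensional Filippov systems are described to leading order by the two-dimensional border-collision normal form with a zero determinant. This family is known to have coexisting attractors, but it has been unclear whether their number is bounded. We show that it is not. For any $k$ and $\ell$ there is an open set of parameter values for which a globally attracting fixed point is replaced, at the bifurcation, by at least $k$ stable periodic solutions and $\ell$ chaotic attractors. The proof uses the one-dimensional first return map, whose pieces are indexed by Farey parents. We take a limit along a path in the Farey web, then link discontinuities of the limiting map into a loop that imitates a prescribed composition of folds. Throughout the parameter region involved, the number of attractors is finite and less than the number of pieces of the return map.
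\end{abstract}

\section{Introduction}
\label{sec:intro}

A Filippov system is a differential equation whose right-hand side jumps across a surface. Its orbits may slide along this surface, as happens in the sticking phases of a friction oscillator. A {\em grazing-sliding bifurcation} occurs when a periodic orbit touches the surface at the edge of a sliding region \cite{DiBu08}.

Near such a bifurcation the Poincar\'e map is continuous and, to leading order, piecewise-linear \cite{DiKo02}. Sliding removes one dimension, so one piece of the map has a zero determinant. For a generic three-dimensional system, the leading-order map can be written as
\begin{equation}
f(x,y) =
\begin{cases}
(\tau_L x + y + \mu,\; 0), & x \le 0, \\
(\tau_R x + y + \mu,\; -\delta_R x), & x \ge 0.
\end{cases}
\label{eq:f}
\end{equation}
This is the border-collision normal form \cite{NuYo92} with $\delta_L = 0$. The bifurcation is at $\mu = 0$, and the left piece corresponds to orbits that slide. Invariant sets scale with $|\mu|$, so we take $\mu = 1$ unless stated otherwise.

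How many attractors can be born at a grazing-sliding bifurcation? For planar systems the normal form is a skew tent map, and has at most one attractor. For three-dimensional systems, Glendinning, Kowalczyk, and Nordmark \cite{GlKo12,GlKo16} proved that different attractors can be born together, such as orbits of periods two and three. The question of how many is recorded as open in \cite{Si14}. Simpson \cite{Si17} later obtained infinitely many attractors for four-dimensional systems, and remarked that his mechanism seems to be unavailable one dimension lower. Planar piecewise-linear maps can have infinitely many stable periodic solutions \cite{Si14}, or any finite number of chaotic attractors \cite{Si24}, but the maps in those constructions have non-zero determinants. For \eqref{eq:f} itself, whose dynamics are surveyed in \cite{PaBa02,Si25}, we know of no example with more than a few attractors, and of no upper bound on their number.

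The left piece of \eqref{eq:f} sends the plane to the $x$-axis, so the dynamics can be studied through a one-dimensional first return map \cite{GlKo12,Ko05}. Building on the invariant polygons of Szalai and Osinga \cite{SzOs08}, Simpson \cite{Si26} recently determined the configuration of this map when the right piece of $f$ is a repelling focus. Its pieces correspond to the iterated Farey parents of a rational rotation number. In particular, the map has many discontinuities when this number lies deep in the Farey web.

The purpose of this paper is to convert these discontinuities into attractors. Our results are stated in \S\ref{sec:main}. Theorem \ref{th:many} shows that \eqref{eq:f} can robustly have any given numbers of periodic and chaotic attractors, so no bound exists in three dimensions. Theorem \ref{th:bound} shows that depth in the Farey web is necessary for this.

In \S\ref{sec:folds} we construct interval maps with many attractors by composing folds. Theorem \ref{th:many} is proved in \S\ref{sec:arguments} by finding such a composition within the return map. In \S\ref{sec:more} we prove Theorem \ref{th:bound} and give an explicit Filippov system. Section \ref{sec:conc} describes what remains open.

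\section{Main results}
\label{sec:main}

We write $\Sigma_0$ for the $y$-axis and $\Sigma_1$ for the $x$-axis. Throughout the paper
\begin{equation}
\tau_L \ge 0, \qquad \delta_R > 1, \qquad \delta_R > \tfrac{1}{4} \tau_R^2 .
\label{eq:region}
\end{equation}
The right piece of $f$ then has a repelling focus $X = (X_1,X_2)$, with $X_1 = \frac{1}{1 - \tau_R + \delta_R} > 0$.

\subsection{First return}
\label{sub:return}

Given $x \in \R$, let
\begin{equation}
\xi_0 = 0, \qquad \xi_1 = x, \qquad \xi_{n+1} = \tau_R \xi_n - \delta_R \xi_{n-1} + 1 .
\label{eq:xi}
\end{equation}
After $n-1$ iterations of the right piece of $f$, the point $(x,0)$ is at $(\xi_n, -\delta_R \xi_{n-1})$. Its {\em return time} $N(x)$ to $\Sigma_1$ is therefore the least $n \ge 1$ with $\xi_n \le 0$. It returns at $(g(x),0)$, where
\begin{equation}
g(x) = g_{N(x)}(x), \qquad g_n(x) = \xi_{n+1} + (\tau_L - \tau_R) \xi_n .
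\label{eq:g}
\end{equation}
Each $g_n$ is affine. Let $I_n = \{ x \le 1 \mid N(x) = n \}$ and $n^* = N(1)$.

The left and right {\em Farey parents} of an irreducible fraction $\frac{m}{p} \in (0,1)$ are the fractions $\frac{m^-}{p^-} < \frac{m^+}{p^+}$ with $m^+ p^- - m^- p^+ = 1$, $m^- + m^+ = m$, and $p^- + p^+ = p$. Starting at $\frac{m}{p} < \frac{1}{n^*}$, take left parents until $\frac{0}{1}$ is reached, and take right parents until $\frac{1}{n^*}$ is reached. Put these fractions and $\frac{m}{p}$ in increasing order, and let $D[m,p;n^*]$ be the list of their denominators. The list increases up to $p$, then decreases. For example, if $p$ is odd,
\begin{equation}
D \left[ \tfrac{p-1}{2}, p; 2 \right] = (1,3,5,\ldots,p-2,p,2).
\label{eq:list}
\end{equation}

\begin{theorem}[Simpson {\cite[\S 2.1 and \S 2.2]{Si26}}]
Suppose \eqref{eq:region} holds. Then $g$ maps $(-\infty,1]$ into itself. There is a unique irreducible $\frac{m}{p} \in \left[ \frac{1}{n^*+1}, \frac{1}{n^*} \right)$, independent of $\tau_L$, such that $I_n \ne \varnothing$ exactly when $n \in D[m,p;n^*]$. These sets are intervals (or the point $1$), they cover $(-\infty,1]$, and their order from left to right is that of $D[m,p;n^*]$.
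\label{th:simpson}
\end{theorem}

As in \cite{Si26}, we call $\frac{m}{p}$ the {\em rotation number} of $f$.

\subsection{The number of attractors}
\label{sub:number}

\begin{definition}
An {\em attractor} of $f$ is a compact, asymptotically stable set $\Lambda$ that is the $\omega$-limit set of one of its points. It is {\em chaotic} if $\Lambda = \bigcup_{i=0}^{T-1} f^i(\Lambda_0)$ for some $T \ge 1$ and some line segment $\Lambda_0 = f^T(\Lambda_0)$ on which $f^T$ is topologically exact and has all slopes greater than $1$ in absolute value.
\end{definition}

Here {\em topologically exact} means that every subsegment of $\Lambda_0$ eventually maps onto $\Lambda_0$. If two attractors meet, then each attracts a dense orbit of the other, so they are equal. Hence distinct attractors have disjoint basins.

\begin{theorem}
Let $k, \ell \ge 0$. There is an open dense subset of $\left( \frac{1}{2}, \infty \right)$ such that, for each $\tau_L$ in this subset and all sufficiently large odd $p$, there exist $\tau_R$ and $\delta_R$ with the following property. At all parameter values in a neighbourhood of $(\tau_L,\tau_R,\delta_R)$ in $\R^3$, the inequalities \eqref{eq:region} hold, the rotation number is $\frac{p-1}{2p}$, and $f$ has at least
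\begin{enumerate}[label=\roman*),itemsep=0mm]
\item $k$ asymptotically stable periodic solutions that are hyperbolic and disjoint from $\Sigma_0$, and
\item $\ell$ chaotic attractors.
\end{enumerate}
Moreover, $(\tau_R,\delta_R) \to (-2,1)$ as $p \to \infty$.
\label{th:many}
\end{theorem}

\begin{theorem}
Suppose \eqref{eq:region} holds, and let $\frac{m}{p}$ be the rotation number of $f$. Then the number of attractors of $f$ is less than the number of entries of $D[m,p;n^*]$.
\label{th:bound}
\end{theorem}

\begin{corollary}
Let $k, \ell \ge 0$. There is a family of three-dimensional Filippov systems, with $C^\infty$ pieces and a grazing-sliding bifurcation at $\mu = 0$, that behaves as follows. For small $\mu < 0$, one asymptotically stable periodic orbit attracts a fixed neighbourhood of the grazing orbit. For small $\mu > 0$, there are at least $k$ asymptotically stable periodic orbits and $\ell$ chaotic attractors, all of which converge to the grazing orbit as $\mu \to 0$.
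\label{co:flow}
\end{corollary}

\subsection{Remarks on Theorem \ref{th:many}}
\label{sub:remarks}

By Baire's theorem, for a residual set of $\tau_L > \frac{1}{2}$ the number of attractors is unbounded on the $(\tau_R,\delta_R)$-plane alone. By Theorem \ref{th:bound} and \eqref{eq:list}, this number is at most $\frac{p+1}{2}$ when the rotation number is $\frac{p-1}{2p}$.

The mechanism is as follows. Adjacent return times $n$ and $n+2$ in \eqref{eq:list} differ by the denominator of their common Farey neighbour $\frac{1}{2}$. Because of this, the discontinuity of $g$ between $I_n$ and $I_{n+2}$ becomes a continuous fold when it is followed for $n+2$ iterations of $f$. We make the piece of $g$ on $I_p$ almost flat, so that it has a tiny image. We steer this image through many different folds, and then back into $I_p$. All of the attractors lie on this one loop.

Periodicity regions were observed numerically in \cite{Si26} near curves on which the piece of $g$ on $I_p$ is flat. Choosing parameters in nested intervals is an idea familiar from the work of Newhouse \cite{Ne74}. Building a complicated return map from a chain of simple ones has a precedent in the theory of homoclinic tangencies \cite{GoTu07}.

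\section{Folds and zigzags}
\label{sec:folds}

This section concerns maps of $\R$, and is independent of \eqref{eq:f}.

\subsection{Sink intervals and tent intervals}

A {\em fold} is a continuous map of $\R$ with two affine pieces, one increasing and one decreasing. Its {\em ratio} is the larger absolute slope divided by the smaller. Every fold of ratio $r$ is obtained from
\[
\Phi_r(y) = \min(y, -r y)
\]
by composing on both sides with invertible affine maps.

\begin{definition}
A {\em zigzag} of length $q$ is a map
\begin{equation}
H = A_q \circ \Phi_{r_q} \circ A_{q-1} \circ \cdots \circ A_1 \circ \Phi_{r_1} \circ A_0 ,
\label{eq:zigzag}
\end{equation}
where $A_0(y) = \lambda y + a_0$ with $\lambda \ne 0$, and $A_i(y) = \ee_i y + a_i$ with $\ee_i = \pm 1$ for $i \ge 1$. The $\ee_i$ are its {\em signs}, and the numbers $\lambda$, $a_i$, and $r_i$ are its {\em data}.
\end{definition}

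We have $\Phi_r(\sigma y) = \sigma \Phi_r(y)$ for $\sigma > 0$, so positive scale factors can be moved to the right-hand end of a composition. Thus any composition of invertible affine maps and folds of ratio $\kappa$ is a zigzag with every $r_i = \kappa$.

A fold in \eqref{eq:zigzag} is {\em active at $y$} if it is applied at its turning point when $H(y)$ is evaluated.

\begin{definition}
Let $U$ be a compact interval that $H$ maps into the interior of $U$. It is a {\em sink interval} if no fold is active at any point of $U$. It is a {\em tent interval} if only one fold is active on $U$, at a single interior point $y_c$, and the slopes $\alpha$ and $-\beta$ of $H$ to the left and right of $y_c$ satisfy
\begin{equation}
\alpha > 1, \qquad \beta > 1, \qquad \alpha \beta^2 > \alpha + \beta .
\label{eq:tent}
\end{equation}
\end{definition}

Both properties persist under small changes to the data. On a sink interval $H$ is an affine contraction. On a tent interval it is a skew tent map, for which the next result is standard \cite{ItTa79}.

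\begin{lemma}
Let $U$ be a tent interval and $Z = [H^2(y_c), H(y_c)]$. Then $H^n(U) = Z$ for all large $n$, and $H$ is topologically exact on $Z$.
\label{le:tent}
\end{lemma}

\begin{proof}
The function $H(y) - y$ is positive at the left end of $U$, and increases up to $y_c$. So $H(y_c) > y_c$, and $H^2(y_c) < y_c$ because $\beta > 1$. Hence $H^n(U) = [e_n, H(y_c)]$ for $n \ge 1$, where $e_n \le H^2(y_c)$ and $e_{n+1} = \min(H(e_n), H^2(y_c))$. Since $H(e_n) - e_n$ is bounded away from zero, $e_n = H^2(y_c)$ for large $n$.

Let $V \subset Z$ be an interval of positive length. If $y_c \notin V$, then $|H(V)| \ge \min(\alpha,\beta) |V|$. If $y_c \in V$, then $H(V)$ contains $H(y_c)$ and has length at least $\frac{\alpha \beta}{\alpha + \beta} |V|$. In this case either $y_c \in H(V)$, so that $H^2(V) = Z$, or $|H^2(V)| \ge \frac{\alpha \beta^2}{\alpha + \beta} |V|$. By \eqref{eq:tent}, the images of $V$ grow geometrically until one of them is $Z$.
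\end{proof}

\subsection{A zigzag with many attractors}

\begin{proposition}
Let $\kappa > 2$ and $k + \ell \ge 1$. There is a zigzag with every $r_i = \kappa$ that has $k$ sink intervals and $\ell$ tent intervals, all pairwise disjoint.
\label{pr:design}
\end{proposition}

\begin{proof}
Let $\alpha = 1 + \frac{1}{2 \kappa}$, $H_0(y) = \alpha y$, and $y_0 = 0$. We add the intervals one at a time. Suppose $H_i$ is a composition of $H_0$ with $2i$ folds of ratio $\kappa$, and has $i$ of the required intervals in $[0,y_i]$. Suppose also that $H_i(y_i) \le y_i$, and that on $(y_i,\infty)$ no fold is active and the slope is $\alpha$.

Let $y^*$ be the fixed point of $H_i$ in $[y_i,\infty)$. Choose $d > 0$ and $M'$ so that
\[
M' < H_i(y) < M := y^* + \alpha d \qquad \text{for all } y \in [0,y_i].
\]
Note $M' < y^*$. Let $\beta = \alpha / \kappa$ to add a sink interval, and $\beta = \alpha \kappa$ to add a tent interval. Define $H_{i+1} = \Psi_2 \circ \Psi_1 \circ H_i$, where
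\[
\Psi_1(y) = \min \left( y, M - \tfrac{\beta}{\alpha} (y - M) \right), \qquad
\Psi_2(y) = \max \left( y, M' - \tfrac{\alpha}{\beta} (y - M') \right)
\]
are folds of ratio $\kappa$.

Let $y_c = y^* + d$. On $[0,y_c)$ the new folds are not active and $H_{i+1} = H_i$, so the earlier intervals are retained. From $y_c$, the map $H_{i+1}$ decreases with slope $-\beta$ from $M$ to $M'$, which it reaches at a point $y_{i+1}$. It then increases with slope $\alpha$. Since $M > y_c$ and $M' < y_{i+1}$, there is a fixed point in $(y_c,y_{i+1})$.

If $\beta = \alpha/\kappa$, then $\beta < 1$, and a small interval centred at this fixed point is a sink interval. If $\beta = \alpha \kappa = \kappa + \frac{1}{2}$, then \eqref{eq:tent} holds because $\beta^2 > 1 + \kappa$. Also $\beta (\alpha - 1) < 1$, so $M - \beta (M - y_c) > y^*$. It follows that $M < y_{i+1}$, and that $[y^* + \epsilon, M + \epsilon]$ is a tent interval for small $\epsilon > 0$. This completes the inductive step.
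\end{proof}

\section{Main arguments}
\label{sec:arguments}

In this section we prove Theorem \ref{th:many}. In \S\ref{sub:limit} we let $p \to \infty$ in \eqref{eq:list} and obtain an explicit map with infinitely many pieces. In \S\ref{sub:loops} we describe loops of this map whose return maps are zigzags. In \S\ref{sub:steering} we show that a loop can be given any prescribed signs and offsets, up to a small error. In \S\ref{sub:final} we transfer the loop to $f$.

\subsection{The limiting return map}
\label{sub:limit}

Let $\cP$ be the set of all $(K,\theta,E)$ with
\[
K > 3, \qquad 0 < \theta < \tfrac{1}{2}, \qquad \theta (1-\theta) < 2 E < (1-\theta)(2-\theta).
\]
For odd $p \ge 3$, put
\begin{equation}
\varphi = \frac{\pi}{p - 2 \theta}, \quad
\rho = \exp \left( \frac{4 E \varphi^3}{\pi} \right), \quad
\tau_L = \frac{K}{2} - 1, \quad
\tau_R = -2 \rho \cos \varphi, \quad
\delta_R = \rho^2 .
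\label{eq:params}
\end{equation}
This is a homeomorphism from $\cP$ onto an open subset of the region \eqref{eq:region}. On $\Sigma_1$ we use the coordinate $s$ given by
\begin{equation}
x = z - \tfrac{1}{2} \varphi^2 s, \qquad \text{where } z = -1/\tau_R .
\label{eq:s}
\end{equation}

We now define the limiting objects. Let $\kappa = K - 1$ and $u_j = j - \theta$, and let
\begin{equation}
\begin{aligned}
Q_j(s) &= \tfrac{1}{2} u_j (u_j + 1) - u_j s - E, \\
G_j(s) &= s - u_j - K Q_j(s), \qquad j \ge 0, \\
G_*(s) &= 1 - \kappa s .
\end{aligned}
\label{eq:G}
\end{equation}
The slope of $G_j$ is $c_j = 1 + K u_j$. For $j \ge 1$ the zero of $Q_j$ is
\[
\zeta_j = \frac{u_j + 1}{2} - \frac{E}{u_j} .
\]
The definition of $\cP$ gives $0 < \zeta_1 < 1$, and $\zeta_{j+1} - \zeta_j > \frac{1}{2}$. The limiting map equals $G_*$ on $J_* = (-\infty,0]$, equals $G_0$ on $J_0 = (0,\zeta_1)$, and equals $G_j$ on $J_j = [\zeta_j,\zeta_{j+1})$ for $j \ge 1$.

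\begin{proposition}
Fix a compact subset of $\cP$ and an integer $j_{\max} \ge 1$. For all large odd $p$, on this subset, there are points $0 < \zeta_1^{(p)} < \cdots < \zeta_{j_{\max}+1}^{(p)}$ with the following properties. Define intervals $J_j^{(p)}$ from these points as above.
\begin{enumerate}[label=\roman*),itemsep=0mm]
\item
In the coordinate $s$, the return time is $2$ on $J_*$, and is $p - 2j$ on $J_j^{(p)}$ for $0 \le j \le j_{\max}$. Orbits that start in the interior of one of these intervals do not meet $\Sigma_0$ before their return.
\item
Let $G_*^{(p)}$ and $G_j^{(p)}$ be the maps $g_2$ and $g_{p-2j}$ written in the coordinate $s$. Their coefficients converge uniformly to those of $G_*$ and $G_j$ as $p \to \infty$, and $\zeta_j^{(p)} \to \zeta_j$ uniformly.
\item
For $1 \le j \le j_{\max}$, the maps $G_{j-1}^{(p)}$ and $G_*^{(p)} \circ G_j^{(p)}$ agree at $\zeta_j^{(p)}$.
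\item
The rotation number of $f$ is $\frac{p-1}{2p}$.
\end{enumerate}
\label{pr:limit}
\end{proposition}

The proof is a calculation with the explicit solution of \eqref{eq:xi}, and is given in Appendix \ref{app:limit}.

\begin{lemma}
For $j \ge 1$, let $w_j = -\frac{1}{2} u_{j-1} - E/u_j$ and $v_j = 1 - \kappa w_j$.
\begin{enumerate}[label=\roman*),itemsep=0mm]
\item
$G_j(\zeta_j) = w_j$ and $G_{j-1}(\zeta_j) = G_*(w_j) = v_j$. The fixed point of $G_j$ is $\zeta_j + \frac{1}{K}$.
\item
If $j \ge 2$, then $G_j$ maps the interior of $J_j$ onto $(w_j,v_{j+1})$, and this interval contains $[0,\zeta_{j+2}]$.
\end{enumerate}
\label{le:cover}
\end{lemma}

\begin{proof}
We have $G_j(s) = s - u_j + K u_j (s - \zeta_j)$. This gives the fixed point and $G_j(\zeta_j) = \zeta_j - u_j = w_j$. Since $Q_{j-1}(s) = Q_j(s) + s - u_j$, we have $Q_{j-1}(\zeta_j) = w_j$. Thus $G_{j-1}(\zeta_j) = w_j + 1 - K w_j = v_j$. If $j \ge 2$, then $u_j > 1$, so $w_j < 0$. Also $\kappa > 2$, so $v_{j+1} > 1 + u_j > \frac{1}{2} (u_j + 3) > \zeta_{j+2}$.
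\end{proof}

We will mostly work on the curve $\Gamma \subset \cP$ given by
\begin{equation}
\the\numexpr0\relax < \theta = \frac{1}{K} < \frac{1}{3}, \qquad E = \frac{\theta (2 - \theta)}{2} .
\label{eq:Gamma}
\end{equation}
On $\Gamma$ we have $c_j = K j$. The map $G_0$ is then constant, with value $\frac{3}{2}$, and $\frac{3}{2}$ is also the repelling fixed point of $G_2$. For example, if $K = 4$ then $\zeta_1 = \frac{7}{12}$ and $\zeta_2 = \frac{5}{4}$, while $G_*(s) = 1 - 3s$, $G_1(s) = 4s - \frac{5}{2}$, and $G_2(s) = 8s - \frac{21}{2}$.

\subsection{Legs and loops}
\label{sub:loops}

\begin{definition}
A {\em leg} is a finite composition $L$ of maps taken from $G_*, G_2, G_3, \ldots$. It is {\em admissible into} a compact interval $W$ if, for all $s \in L^{-1}(W)$, each map in the composition is applied at an interior point of its own interval ($J_*$ or $J_j$).
\end{definition}

A leg is affine, and its slope satisfies $|L'| > 1$. Next, for $j \ge 3$ let
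\[
F_j(s) =
\begin{cases}
G_{j-1}(s), & s \le \zeta_j, \\
G_*(G_j(s)), & s \ge \zeta_j .
\end{cases}
\]
By Lemma \ref{le:cover}(i) this is a fold. For any $\sigma > 0$,
\begin{equation}
F_j(\zeta_j + \sigma y) = v_j + c_{j-1} \sigma \, \Phi_r(y), \qquad \text{where } r = \frac{\kappa c_j}{c_{j-1}} .
\label{eq:fold}
\end{equation}
We say $F_j$ is {\em admissible on} a compact interval $W$ if $W \subset (\zeta_{j-1},\zeta_{j+1})$ and $G_j < 0$ on $W$. Then, at each point of $W$, the fold $F_j$ is one or two iterations of the limiting map.

\begin{definition}
A {\em loop} of length $q$ consists of indices $j_1, \ldots, j_q \ge 3$ and legs $L_0, \ldots, L_q$. Its {\em return map} is
\[
L_q \circ F_{j_q} \circ L_{q-1} \circ \cdots \circ L_1 \circ F_{j_1} \circ L_0 \circ G_0 .
\]
\end{definition}

Fix $R > 0$. We attach coordinates $h_i(y) = t_i + \sigma_i y$ to a loop, working backwards from its end:
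\begin{equation}
t_{q+1} = \frac{\zeta_1}{2}, \quad \sigma_{q+1} = \frac{\zeta_1}{4 R}, \qquad
t_i = \zeta_{j_i}, \quad \sigma_i = \frac{\sigma_{i+1}}{c_{j_i - 1} |L_i'|} \quad (1 \le i \le q).
\label{eq:coords}
\end{equation}
Let $W_i = h_i([-R,R])$, and note $W_{q+1} \subset J_0$. The loop is {\em admissible} if $L_i$ is admissible into $W_{i+1}$ for $0 \le i \le q$, and $F_{j_i}$ is admissible on $W_i$ for $1 \le i \le q$.

By \eqref{eq:fold}, $h_{i+1}^{-1} \circ L_i \circ F_{j_i} \circ h_i = A_i \circ \Phi_{r_i}$, where $A_i(y) = \ee_i y + a_i$ and
\begin{equation}
\ee_i = {\rm sgn}(L_i'), \qquad
a_i = h_{i+1}^{-1} \left( L_i(v_{j_i}) \right), \qquad
r_i = \frac{\kappa c_{j_i}}{c_{j_i - 1}} .
\label{eq:data}
\end{equation}
So if $c_0 \ne 0$, the return map written in the coordinate $h_{q+1}$ is a zigzag, with
\begin{equation}
A_0 = h_1^{-1} \circ L_0 \circ G_0 \circ h_{q+1} .
\label{eq:A0}
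\end{equation}

\subsection{Prescribing the data of a loop}
\label{sub:steering}

\begin{proposition}
Let $K^* > 3$, and let $H^*$ be a zigzag of length $q \ge 1$ with every ratio equal to $K^* - 1$. For any $R > 0$ and $\eta > 0$, there exists $(K,\theta,E) \in \cP$ with $|K - K^*| < \eta$ at which some admissible loop has a zigzag with the same signs as $H^*$, and with data that differ from those of $H^*$ by less than $\eta$.
\label{pr:loop}
\end{proposition}

\begin{proof}
We mark the signs and data of $H^*$ with asterisks.

\medskip
\noindent
{\em Step 1: the folds and the legs $L_q, \ldots, L_1$.}
In this step the parameters lie on $\Gamma$, so are determined by $K$. Let $\cK_{q+1} = [K^*, K^* + \frac{\eta}{2}]$. For $i = q, q-1, \ldots, 1$, we choose $j_i$, $L_i$, and a compact interval $\cK_i \subset \cK_{i+1}$ of positive length, such that for all $K \in \cK_i$:
\begin{enumerate}[label=\alph*),itemsep=0mm]
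\item
$L_i$ is admissible into $W_{i+1}$, and $F_{j_i}$ is admissible on $W_i$;
\item
$\ee_i = \ee_i^*$, $|a_i - a_i^*| < \eta$, and $|r_i - r_i^*| < \eta$;
\item
$W_i \subset (0,\infty)$ and $R \sigma_i < \frac{1}{4}$.
\end{enumerate}
Property (c) holds for the index $q+1$. Suppose the choices have been made for all indices greater than $i$. Then $h_{i+1}$ is defined and depends continuously on $K \in \cK_{i+1}$.

Choose $e \ge 3$ so that $W_{i+1} \subset [0,\zeta_{e+2}]$ throughout $\cK_{i+1}$. Let $M = G_e$ if $\ee_i^* = 1$, and $M = G_e \circ G_*$ if $\ee_i^* = -1$. The leg $M$ is admissible into $W_{i+1}$. This follows from Lemma \ref{le:cover}(ii), because $J_e \subset (1,\infty)$ and $G_*^{-1}$ maps $(1,\infty)$ into $(-\infty,0)$. The set $M^{-1}(W_{i+1})$ and the point $b = M^{-1}(h_{i+1}(a_i^*))$ are bounded uniformly on $\cK_{i+1}$.

Let $\bar{K}$ be the midpoint of $\cK_{i+1}$. For a large integer $j$, put
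\[
j_i = j, \qquad j' = \left\lfloor (\bar{K} - 1) j \right\rfloor, \qquad L_i = M \circ G_{j'} .
\]
Then $\ee_i = \ee_i^*$. As $j \to \infty$ we have $w_{j'} \to -\infty$ and $v_{j'+1} \to \infty$. So for large $j$, Lemma \ref{le:cover}(ii) shows that $L_i$ is admissible into $W_{i+1}$ and $G_{j'}^{-1}(b) \in J_{j'}$. Now $v_j = \frac{1}{2}(K-1) j + O(1)$, and all points of $J_{j'}$ are $\frac{1}{2} j' + O(1)$. Thus
\begin{equation}
v_j - G_{j'}^{-1}(b) = \tfrac{1}{2} (K - \bar{K}) j + O(1),
\label{eq:sweep}
\end{equation}
uniformly on $\cK_{i+1}$. For large $j$, this continuous function of $K$ has opposite signs at the two ends of $\cK_{i+1}$, so it has a zero. At this zero $a_i = a_i^*$, by \eqref{eq:data}. Let $\cK_i$ be an interval around the zero on which $|a_i - a_i^*| < \eta$.

On $\Gamma$ we have $r_i = \frac{\kappa j}{j-1}$, so $|r_i - r_i^*| < \eta$ for large $j$. Finally $R \sigma_i < \frac{1}{4 c_{j-1}}$, by \eqref{eq:coords}. Hence $W_i \subset (\zeta_{j-1},\zeta_{j+1})$, and on $W_i$ we have $G_j < w_j + \frac{j}{4(j-1)}$, which is negative for large $j$. This verifies (a)--(c).

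\medskip
\noindent
{\em Step 2: the leg $L_0$.}
Fix $K \in \cK_1$, and let $(K,\theta_0,E_0)$ be the corresponding point of $\Gamma$. Conditions (a) and (b) are open. They therefore hold for all $(\theta,E)$ in a small closed rectangle centred at $(\theta_0,E_0)$, and we now allow $(\theta,E)$ to vary over this rectangle.

For a large integer $n$, let
\[
L_0 = G_{j_1} \circ G_{j_1 - 1} \circ \cdots \circ G_3 \circ G_2^n .
\]
By Lemma \ref{le:cover}(ii), for $j \ge 2$ the map $G_j^{-1}$ sends $[0,\zeta_{j+2}]$ into the interior of $J_j$, and hence into $[0,\zeta_{j+1}]$. Since $W_1 \subset [0,\zeta_{j_1+2}]$, the leg $L_0$ is admissible into $W_1$ for every $n$.

By \eqref{eq:A0}, the slope of $A_0$ is
\[
\lambda = (1 - K \theta) \, \frac{L_0' \, \sigma_{q+1}}{\sigma_1} .
\]
The fraction is a product of absolute values of slopes. It is therefore positive, continuous in $\theta$, and independent of $E$. It tends to infinity uniformly as $n \to \infty$. So for large $n$ there exists $\theta_n$ at which $\lambda = \lambda^*$, and $\theta_n \to \theta_0$.

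With $\theta = \theta_n$, we have $a_0 = a_0^*$ exactly when
\begin{equation}
G_0(t_{q+1}) - L_0^{-1} \left( h_1(a_0^*) \right) = 0 .
\label{eq:close}
\end{equation}
Let $n \to \infty$. The first term of \eqref{eq:close} tends to $\frac{1}{2}(1 + \theta_0) + K E$. The second tends to the fixed point $\zeta_2 + \frac{1}{K}$ of $G_2$, evaluated at $\theta_0$. Both limits are uniform in $E$, and their difference is
\[
\left( \frac{1}{\theta_0} + \frac{1}{2 - \theta_0} \right) (E - E_0).
\]
This changes sign at $E_0$. So for large $n$, \eqref{eq:close} has a solution $E$ in the rectangle. The resulting loop has all the required properties.
\end{proof}

\subsection{Final arguments}
\label{sub:final}

\begin{proof}[Proof of Theorem \ref{th:many}]
We may assume $k + \ell \ge 1$. Let $K^* > 3$, and let $H^*$ be given by Proposition \ref{pr:design} with ratio $K^* - 1$. Let $Y$ be a compact interval whose interior contains the $k + \ell$ sink and tent intervals. Choose $\eta > 0$ so that these remain sink and tent intervals for every zigzag with the same signs and with data within $\eta$ of those of $H^*$. Any smaller $\eta$ will also do. Choose $R$ so that $Y \subset [-R,R]$ and, for all such zigzags,
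\begin{equation}
\left( A_i \circ \Phi_{r_i} \circ \cdots \circ A_0 \right)(Y) \subset [-R,R], \qquad 0 \le i \le q .
\label{eq:R}
\end{equation}
Take the parameter point and loop provided by Proposition \ref{pr:loop}.

Only finitely many pieces occur in this loop. Define the same loop, with the coordinates \eqref{eq:coords}, from the maps and points in Proposition \ref{pr:limit}. By part (iii) of that proposition the $F_j$ are still continuous, so the return map is still a zigzag, $H$. Admissibility and the bounds on the data are open conditions on finitely many numbers. By part (ii), they hold for all large odd $p$, throughout a neighbourhood $\mathcal{N} \subset \cP$ of our parameter point that does not depend on $p$. We show that (i) and (ii) of Theorem \ref{th:many} hold for these parameter values.

For $U \subset Y$, let $\hat{U} \subset \Sigma_1$ be the set with $s$-coordinates $h_{q+1}(U)$. By \eqref{eq:R} and admissibility, the orbit under $g$ of each point of $\hat{Y}$ follows the loop. On its left side, $F_j$ accounts for $p - 2(j-1)$ iterations of $f$. On its right side it accounts for $(p - 2j) + 2$ iterations. These are equal, so the whole loop takes a number $T$ of iterations that is the same for all points of $\hat{Y}$. Thus $f^T$ acts on $\hat{Y}$ as $H$.

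Let $U$ be one of the sink or tent intervals. Choose an interval $U' \subset Y$ that contains $U$ in its interior and satisfies $H(U') \subset U$. The set $f^{p-1}(\hat{U})$ lies in the open left half-plane, so $f^p$ maps a neighbourhood of $\hat{U}$ in $\R^2$ into $\Sigma_1$. Since $G_0^{(p)}$ is not constant, a smaller neighbourhood $V$ satisfies $f^p(V) \subset f^p(\hat{U}')$. Hence $f^T(V) \subset \hat{U}$.

Let $Z = \bigcap_n H^n(U)$. This set lies in the interior of $U$ and is asymptotically stable for $H$, using Lemma \ref{le:tent} in the tent case. As $f^T$ is continuous and maps $V$ into $\hat{U}$, the set $\hat{Z}$ is asymptotically stable for $f^T$. Thus $\Lambda = \bigcup_{i=0}^{T-1} f^i(\hat{Z})$ is asymptotically stable for $f$.

If $U$ is a tent interval, then $\Lambda$ is a chaotic attractor by Lemma \ref{le:tent}. If $U$ is a sink interval, then $\Lambda$ is a periodic solution. No fold is active on $U$, so $\Lambda$ avoids $\Sigma_0$ by Proposition \ref{pr:limit}(i). Its stability multipliers are $0$ and the slope of $H$ on $U$, so it is hyperbolic. The legs and folds do not use $J_0^{(p)}$, so the part of $\Lambda$ in this interval of $\Sigma_1$ is exactly $\hat{Z}$. The $k + \ell$ attractors are therefore distinct.

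The number $K^* > 3$ was arbitrary, and $\eta$ can be taken as small as we like. So the values of $K$ taken on the neighbourhoods $\mathcal{N}$ form an open dense subset of $(3,\infty)$. The theorem now follows from \eqref{eq:params} and Proposition \ref{pr:limit}(iv).
\end{proof}

\section{Additional results}
\label{sec:more}

\subsection{The upper bound}
\label{sub:bound}

The idea here is the classical one that each attractor of an interval map must capture a singular point; see for example \cite{LiYo78}. We call the common endpoint of two consecutive non-empty intervals $I_n$ a {\em break point}. By Theorem \ref{th:simpson}, the number of break points is one less than the length of $D[m,p;n^*]$.

\begin{proof}[Proof of Theorem \ref{th:bound}]
Let $\Lambda$ be an attractor, and let $B$ be the set of $x \le 1$ for which $(x,0)$ is in the basin of $\Lambda$. Since distinct attractors have disjoint basins, it is enough to show that $B$ contains a break point. Suppose it does not.

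The set $B$ is relatively open in $(-\infty,1]$, and $x \in B$ if and only if $g(x) \in B$. Since $0$ is a break point and $g(0) = 1$, we have $1 \notin B$. So each component of $B$ is an open interval whose finite endpoints are outside the basin. Each component lies in a single $I_n$, so $g$ maps it affinely into a component.

The point $X$ is repelling, and every other orbit reaches the closed left half-plane. Thus $\Lambda$ meets $\Sigma_1$. It does so at a point with $x \le 1$, because $g(x) \le 1$ for every $x \in \R$: on its last step before returning, an orbit has $x \le 0$ and $y \le 0$, and $\tau_L \ge 0$. By compactness only finitely many components of $B$ meet $\Lambda$, and $g$ maps each of these into another. Hence there are a component $J$, an integer $T \ge 1$, and an affine map $\psi$ with $\psi(J) \subset J$ and $f^T(x,0) = (\psi(x),0)$ on $J$. By continuity this identity extends to the finite endpoints of $J$. These are outside the basin, so $\psi$ maps them to finite endpoints of $J$.

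If $J$ is bounded, it follows that $\psi^2$ is the identity. All points of $J$ are then periodic and in the basin, so they lie in $\Lambda$. As $\Lambda$ is closed, the endpoints also lie in $\Lambda$, a contradiction. If $J = (-\infty,e)$, then $\psi(e) = e$ and $\psi' > 0$. Orbits in $J$ converge to $e$ if $\psi' < 1$, are fixed if $\psi' = 1$, and diverge if $\psi' > 1$. The first two cases give $(e,0) \in \Lambda$, and the third is impossible within the basin. So again we have a contradiction.
\end{proof}

\subsection{A Filippov system}
\label{sub:flow}

Filippov systems with prescribed normal forms have been constructed in \cite{GlJe15,GlKo16,Si17}. The following version has \eqref{eq:f} as its exact Poincar\'e map.

\begin{proof}[Proof of Corollary \ref{co:flow}]
Take parameter values from Theorem \ref{th:many} with $\frac{1}{2} < \tau_L < 1$ and $\tau_R < 0$. The Jacobian matrix of the right piece of $f$ has non-real eigenvalues, so has a real logarithm $S$. Let $\chi$ be a $C^\infty$ function on $\R/\mathbb{Z}$ that has integral $1$ and vanishes for $|t| \le \frac{1}{4}$. Let ${\bf e}(t) = (1 - \cos 2 \pi t, 0)$. With ${\bf x} = (x_1,x_2)$, consider the system on $\R^2 \times \R/\mathbb{Z}$ given by $\dot{t} = 1$ and
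\begin{equation}
\dot{\bf x} = \dot{\bf e}(t) + \chi(t) S \left( {\bf x} - {\bf e}(t) - \mu X \right) +
\begin{cases}
(1, -\tau_L), & x_1 < 0, \\
(0,0), & x_1 > 0.
\end{cases}
\label{eq:ode}
\end{equation}
The piece for $x_1 > 0$ has the periodic orbit ${\bf x} = {\bf e}(t) + \mu X$. When $\mu = 0$ this orbit has a quadratic tangency with $x_1 = 0$ at $t = 0$. Near the tangency, the surface $x_1 = 0$ is an attracting sliding region for $t < 0$ and a crossing region for $t > 0$. So this is a grazing-sliding bifurcation.

Let ${\bf x} - {\bf e}(t)$ equal $(x,y)$ at $t = -\frac{1}{4}$, where $x$, $y$, and $\mu$ are small. For $|t| \le \frac{1}{4}$ this difference is constant, except during sliding, when it moves parallel to $(1,-\tau_L)$. If $x \ge 0$ there is no sliding. If $x < 0$ the orbit slides until $t = 0$, and the difference becomes $(0, y + \tau_L x)$. For $\frac{1}{4} \le t \le \frac{3}{4}$ we have $x_1 > 0$, and the flow applies the right piece of $f$ to the difference. In both cases the result is $f(x,y)$. So the Poincar\'e map is \eqref{eq:f} near the origin, and for small $\mu > 0$ it has the attractors of Theorem \ref{th:many}, scaled by $\mu$.

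Now let $\mu < 0$. Every image under $f$ has $y \le 0$, and every point with $y \le 0$ maps to a point with $x \le \mu$. From its second iterate onwards, every orbit therefore follows the left piece of $f$, and converges to the asymptotically stable fixed point $\left( \frac{\mu}{1 - \tau_L}, 0 \right)$. Along the way it remains $O(|x| + |y| + |\mu|)$, where $(x,y)$ is the initial point. So orbits that start near the origin stay where the Poincar\'e map equals $f$.
\end{proof}

The periodic orbits do not rely on the special form of \eqref{eq:ode}. Suppose a map $P$ agrees on each side of $\Sigma_0$ with a $C^1$ function of $(x,y,\mu)$ whose linearisation at the origin is the corresponding piece of \eqref{eq:f}. As $\mu \to 0^+$, the map $\mu^{-1} P(\mu x, \mu y; \mu)$ converges in $C^1$ to $f$, with $\mu = 1$, on compact sets disjoint from $\Sigma_0$. Hence the $k$ periodic solutions of Theorem \ref{th:many}(i) persist for all small $\mu > 0$.

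\section{Discussion}
\label{sec:conc}

Three is the smallest dimension in which the normal form of a grazing-sliding bifurcation can have more than one attractor. We have shown that in this dimension it can already have arbitrarily many, on open sets of parameter values. In the region \eqref{eq:region} their number is always finite, and is controlled by the position of the rotation number in the Farey web.

We have not decided whether \eqref{eq:f} can have infinitely many attractors outside this region. When $X$ is a saddle or a centre there can be infinitely many return times, and the proof of Theorem \ref{th:bound} gives no information. Our construction does not give infinitely many either, since each new attractor requires a larger value of $p$.

The parameter sets that we construct are extremely small, because each interval $\cK_i$ must compensate for all of the expansion later in the loop. It would be interesting to know how the largest number of attractors grows with $p$, and whether the linear bound in Theorem \ref{th:bound} is far from the truth.

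Finally, the stable orbit that exists before the bifurcation in Corollary \ref{co:flow} has a sliding segment. It remains to be seen whether a stable orbit without sliding can also give rise to arbitrarily many attractors in three dimensions.

\appendix

\section{The limit along the Farey web}
\label{app:limit}

Here we prove Proposition \ref{pr:limit}. All estimates are for $p \to \infty$, that is $\varphi \to 0$. They are uniform on the given compact subset of $\cP$ and for $|s| \le s_{\max}$, where $s_{\max}$ is a constant greater than $\zeta_{j_{\max}+1} + 1$ on that subset.

\begin{proof}[Proof of Proposition \ref{pr:limit}]
The characteristic roots of \eqref{eq:xi} are $-\rho \, {\rm e}^{\pm {\rm i} \varphi}$, so
\begin{equation}
\xi_n = X_1 \left[ 1 - (-\rho)^n (\cos n \varphi + C \sin n \varphi) \right],
\label{eq:explicit}
\end{equation}
where $C$ is affine in $x$, with $\frac{dC}{dx} = (X_1 \rho \sin \varphi)^{-1}$. We have $\rho = 1 + O(\varphi^3)$ and $X_1 = \frac{1}{4} + O(\varphi^2)$. At $s = 0$ we have $\xi_2 = 0$, so $C = (\rho^{-2} - \cos 2 \varphi) / \sin 2 \varphi$ there. By \eqref{eq:s} it follows that
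\begin{equation}
C = (1 - 2s) \varphi + O(\varphi^2).
\label{eq:C}
\end{equation}

\medskip
\noindent
{\em Even times.}
From \eqref{eq:xi}, \eqref{eq:explicit}, and \eqref{eq:C},
\begin{equation}
\xi_2 = \rho \varphi^2 s \cos \varphi, \qquad \xi_4 = (1 + 2s) \varphi^2 + O(\varphi^3).
\label{eq:even}
\end{equation}
If $s \le 0$ then $\xi_1 \ge z > 0$ and $\xi_2 \le 0$, so the return time is $2$.

Suppose $0 < s \le s_{\max}$. We claim $\xi_n > 0$ for all even $n$ with $2 \le n < p$. This is clear for $n = 2$. Otherwise let $\omega = n \varphi$, so that $4 \varphi \le \omega < \pi$, and note $C \le 1.1 \varphi$ for large $p$. If $\omega \le \frac{\pi}{2}$, then
\[
\cos \omega + C \sin \omega \le 1 - \frac{4 \omega^2}{\pi^2} + 1.1 \varphi \omega \le 1 - \frac{\varphi \omega}{2},
\]
because $16/\pi^2 > 1.6$. If $\omega > \frac{\pi}{2}$, the left-hand side is at most $1.1 \varphi$. Since $\rho^n = \exp(4 E \varphi^2 \omega / \pi)$, in both cases $\rho^n (\cos \omega + C \sin \omega) < 1$ for large $p$. This proves the claim.

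\medskip
\noindent
{\em Odd times.}
If $n = p - 2j$ then $n \varphi = \pi - 2 u_j \varphi$, so
\begin{equation}
\xi_{p-2j} = X_1 \left[ 1 - \rho^{p-2j} (\cos 2 u_j \varphi - C \sin 2 u_j \varphi) \right].
\label{eq:odd}
\end{equation}
For $1 \le j < \frac{p}{2}$ we have $0 < 2 u_j \varphi < \pi$ and $\rho^{p-2j} = 1 + O(\varphi^2)$. Hence $\xi_{p-2j} / X_1 \ge 8 u_j^2 \varphi^2 / \pi^2 - O(u_j \varphi^2)$. So there is an integer $j^\dagger > j_{\max}$, independent of $p$, such that $\xi_{p-2j} > 0$ whenever $j^\dagger < j < \frac{p}{2}$.

For fixed $j \ge -1$ we have $\rho^{p-2j} = 1 + 4 E \varphi^2 + O(\varphi^3)$. Substituting this and \eqref{eq:C} into \eqref{eq:odd} gives
\begin{equation}
\varphi^{-2} \xi_{p-2j} = Q_j(s) + O(\varphi).
\label{eq:oddLimit}
\end{equation}
Both $\xi_{p-2j}$ and $Q_j$ are affine in $s$, so the coefficients converge. For $1 \le j \le j^\dagger$ we have $Q_j(s) = u_j (\zeta_j - s)$. Thus $\xi_{p-2j}$ is decreasing in $s$, and has a zero $\zeta_j^{(p)}$ that converges to $\zeta_j$. For large $p$ these zeros are positive and increase with $j$. The function $Q_0$ is increasing, and $Q_0(\zeta_1) = \frac{\theta}{2} - \frac{E}{1 - \theta} < 0$ by the definition of $\cP$. So $\xi_p < 0$ on $J_0^{(p)}$.

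It follows that on $J_j^{(p)}$, for $0 \le j \le j_{\max}$, the least $n \ge 1$ with $\xi_n \le 0$ is $p - 2j$. In the interior of each of these intervals, and of $J_*$, the inequality is strict. This proves (i).

\medskip
\noindent
{\em The pieces.}
By \eqref{eq:xi}, $\xi_{n+1} = z (1 - \xi_{n+2} - \delta_R \xi_n)$. So by \eqref{eq:g} and \eqref{eq:s}, the $s$-coordinate of $g_n(x)$ is
\[
2 z \, \frac{\xi_{n+2}}{\varphi^2} + 2 (z \delta_R + \tau_R - \tau_L) \, \frac{\xi_n}{\varphi^2} .
\]
The two coefficients tend to $1$ and $-(K+1)$. For $n = 2$, \eqref{eq:even} gives the limit $1 + 2s - (K+1) s = G_*(s)$. For $n = p - 2j$, \eqref{eq:oddLimit} gives the limit $Q_{j-1}(s) - (K+1) Q_j(s) = G_j(s)$. This proves (ii).

At $\zeta_j^{(p)}$ we have $\xi_n = 0$, where $n = p - 2j$. So $g_n(x) = \xi_{n+1}$, and $\xi_n, \xi_{n+1}, \ldots$ is the sequence \eqref{eq:xi} that starts from $g_n(x)$. Hence $g_{n+2}(x) = g_2(g_n(x))$ at this point, proving (iii).

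Finally, $z \to \frac{1}{2}$, so $n^* = 2$ for large $p$. By (i), the intervals $I_{p-2}$, $I_p$, and $I_2$ are consecutive. The list in Theorem \ref{th:simpson} increases and then decreases, so its largest entry is $p$. The right parent of the rotation number $\frac{m}{p}$ is therefore $\frac{1}{2}$, which gives $p - 2m = 1$. This proves (iv).
\end{proof}

\end{document}
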